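\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathcal E}
\renewcommand{\O}{\mathcal O}
\newcommand{\q}{\mathfrak q}
\newcommand{\rK}{\mathrm K}
\newcommand{\rE}{\mathrm E}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\CH}{\mathrm{CH}^2_{\mathbb A}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Horizontal divisors and non-abelian Riemann-Roch}
\author{Claude}
\date{Autonomous unpublished manuscript}

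\begin{abstract}
We give a short proof of the adelic Riemann-Roch theorem of Chinburg, Pappas and Taylor for group ring bundles on an arithmetic surface. Once the bundle is trivialized away from a horizontal divisor, both sides of the formula are given at each prime by the determinant of one automorphism of a finite free module. The proof needs no map to $\mathbb P^1$, no determinant functors and no hypothesis on the fibers.
\end{abstract}

\maketitle

\centerline{\sc Contents}
\medskip

\noindent \phantom{\S 0.}\ Introduction\\
\S 1.\ Adelic Chow groups and Steinberg cocycles\\
\S 2.\ Approximation of elementary matrices\\
\S 3.\ Truncations and a central extension\\
\S 4.\ Symbols and the pushdown\\
\S 5.\ Proof of the theorem; reduction to a horizontal divisor\\
\S 6.\ Proof of the theorem; the calculation at a prime\\
\S 7.\ Appendix: The second Chern class is well defined\\
\phantom{\S 0.}\ References

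\section*{Introduction}

In this paper we give a short proof of the adelic Riemann-Roch theorem of Chinburg, Pappas and Taylor \cite{CPT}. Their theorem does for arithmetic surfaces what Fr\"ohlich's description of class groups does for rings of integers: it computes the class of a Galois module from local bases.

Throughout, $Y$ is a regular irreducible scheme and $f:Y\to\Spec(\Z)$ is projective and flat of relative dimension one. We fix a finite group $G$ whose rational group algebra \emph{splits}:
\[
\Q[G]=\prod\nolimits_i \mathrm M_{m_i}(Z_i),\qquad Z_i\ \text{number fields}.
\]
An $\O_Y[G]$-bundle is a Zariski locally free sheaf $\E$ of $\O_Y[G]$-modules of finite rank. Its cohomology is a perfect complex of $\Z[G]$-modules, with a class $\chi^P(Y,\E)\in \rK_0(\Z[G])$. An \emph{elementary structure} on $\E$ is given by bases of its completed stalks whose transition matrices are stably elementary. Lifts of these matrices to Steinberg groups give a $\rK_2$-valued cocycle. Its class $c_2(\E)$ lies in an adelic Chow group $\CH(Y[G])$, and local symbols define a pushdown $f_*$ from that group to the class group $\Cl(\Z[G])\subset\rK_0(\Z[G])$. In \cite{CPT} these constructions are made under the following hypothesis.

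\medskip
\noindent (H) {\sl The fibers of $f$ are reduced with smooth components, and those above the prime divisors of $|G|$ are irreducible.}

\begin{theorem}[Chinburg, Pappas and Taylor]\label{main}
Suppose that $\Q[G]$ splits and that {\rm (H)} holds. For every $\O_Y[G]$-bundle $\E$ of rank $n$ with an elementary structure,
\[
\chi^P(Y,\E)-\chi^P(Y,\O_Y[G]^n)=-f_*(c_2(\E)).
\]
\end{theorem}

We prove this identity for each individual cocycle, and in that form it holds without (H) (Theorem \ref{strong}). We also show that $f_*$ and $c_2(\E)$ are well defined, so only definitions are taken from \cite{CPT}. One sign in the printed definition of $f_*$ needs correcting; see Remark \ref{sign}.

The original proof is the only one we know of. It pushes $\E$ forward along a finite flat map $Y\to\mathbb P^1_\Z$, proves a Riemann-Roch identity for that map, and treats $\mathbb P^1_\Z$ by an equivariant form of Horrocks' theorem. It relies on determinant theories with values in a virtual category, on their $p$-adic completions, on a comparison of these with Kato's residue, and on a separate study of $\mathrm{SK}_1$ of $p$-adic group rings. We use none of this. We stay on $Y$ and argue as follows.

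By approximation, the generic basis of $\E$ can be made a basis outside a \emph{horizontal} divisor $H$. Since $H$ is finite over $\Z$, the left side of the formula becomes $[M]-[M_0]$, where $M$ and $M_0$ are projective $\Z[G]$-modules of sections supported on $H$. An elementary matrix with poles along $H$ can be truncated to a linear automorphism without poles. In this way the Steinberg lifts at the generic points of $H$ give an isomorphism $M_0\otimes\Q\cong M\otimes\Q$. Compare it with an isomorphism over $\Z_p$ and take the determinant. By Fr\"ohlich's recipe the result represents $[M]-[M_0]$. By a $2\times2$ matrix calculation it is also a product of tame symbols, and this gives the right side.

The outside results we need are the continuity and local reciprocity of Kato's residue (Theorem \ref{kato}), the Dennis-Stein generators for $\rK_2$ of a radical ideal, Weil reciprocity, and textbook facts about $\rK_2$ and projective $\Z[G]$-modules. The first three concern commutative rings only.

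Several ideas come from earlier work. The use of a central extension by $\rK_1(\Z_p[G])$ to prove that symbols are integral is due to \cite{CPT}. So is the comparison of a rational with a $p$-adic lift, which is made there on $\mathbb P^1$. Our model of the extension is an algebraic form of the Toeplitz operator constructions of Brown \cite{Brown} and Pressley-Segal \cite[\S6.6]{PS}, in the spirit of Tate \cite{Tate}. That its commutator is the tame symbol is well known \cite{ADK,KV}. For smooth projective surfaces over a field, and with no group, Osipov \cite{Osipov} computes Euler characteristics from adelic lattices and a central extension by $\Z$, also working on the surface itself. What we add is the reduction to a horizontal divisor, which lets the operator construction be made over $\Z_p[G]$ directly on $Y$.

The definitions are in \S1, and the two tools, approximation and truncation, are in \S2 and \S3. In \S4 we construct $f_*$. The theorem is proved in \S5 and \S6. The Appendix, which is not needed for the identity, checks that under (H) the cocycles define a class in $\CH(Y[G])$.

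\bigskip
\noindent{\sc Notations:}
\begin{itemize}
\item Modules are left modules and vectors are rows. Linear maps act on the right, so $\alpha\beta$ means $\alpha$ followed by $\beta$. We put $A_t=A[1/t]$.
\item A matrix is \emph{elementary} if it lies in the subgroup $\rE\subset\GL$ of the stable linear group generated by the usual matrices $\varepsilon_{ij}(a)$. The Steinberg group $\St\to\rE$ is its universal central extension, with kernel $\rK_2$ \cite[\S5]{Milnor}.
\item $Z=\prod_iZ_i$. For a commutative $\Q$-algebra $R$, Morita equivalence gives $\rK_j(R[G])=\rK_j(R\otimes Z)$ and a determinant $\Det:\GL(R[G])\to(R\otimes Z)^\times$. For torsion-free $R$ we compute $\Det$ over $R\otimes\Q$.
\end{itemize}

\section{Adelic Chow groups and Steinberg cocycles}

We recall the definitions of \cite[\S\S1, 2, 5, 6]{CPT} in lighter notation.

\subsection{Multicompletions}
We write $0$ for the generic point of $Y$, $y$ for a point of codimension one and $x$ for a closed point. A \emph{flag} $y>x$ is a pair with $x\in\bar y$. Let $K$ be the function field, $\O_\xi$ the \emph{completed} local ring at a point $\xi$, and $K_\xi=K\cdot\O_\xi$.

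For a height one prime $\q$ of $\O_x$, let $\O_\q$ be the completed localization at $\q$ and $K_\q$ its fraction field. Either $\q$ lies over some $y>x$, or it lies over $0$, in which case $K_x\subset\O_\q$. Put
\[
\O_{yx}=\prod\nolimits_{\q|y}\O_\q,\qquad K_{yx}=\prod\nolimits_{\q|y}K_\q .
\]
The Beilinson-Parshin rings of the chains $(0,y)$, $(0,x)$, $(y,x)$, $(0,y,x)$ are $K_y$, $K_x$, $\O_{yx}$, $K_{yx}$. We call $y$ or $\q$ \emph{vertical} if its residue field has positive characteristic, and \emph{horizontal} otherwise. For $*=y$, $\q$ or $yx$, an element of $\St(K_*[G])$ is \emph{integral} if it comes from $\St(\O_*[G])$. Since $\O_*\subset K_*$, an integral element of $\rK_2(K_*[G])$ comes from $\rK_2(\O_*[G])$.

\subsection{The Chow group}
Consider four groups of families $z=(z_{yx})$ in $\prod_{y>x}\rK_2(K_{yx}[G])$.
\begin{itemize}
\item[$\Pi_{12}$:] Every $z_{yx}$ is integral.
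\item[$\Pi_{01}$:] $z_{yx}$ is the image of an element $a_y\in\rK_2(K_y[G])$, and almost all $a_y$ are integral.
\item[$\Pi_{02}$:] $z_{yx}$ is the image of an element $a_x\in\rK_2(\O_x[D^{-1}][G])$, where $D$ is a divisor on $Y$ independent of $x$.
\item[$\Pi_{012}$:] For almost all $y$, every $z_{yx}$ is integral. For each $y$ and $r\geq1$, almost all $z_{yx}$ lie in the product of the images of $\rK_2(\O_{yx}[G],\mathfrak p^r)$ and $\rK_2(\O_x[\bar y^{-1}][G])$, where $\mathfrak p$ is the radical of $\O_{yx}$.
\end{itemize}
With $\Delta=\Pi_{01}\Pi_{02}\Pi_{12}$, the adelic Chow group is $\CH(Y[G])=\Pi_{012}\Delta/\Delta$.

\subsection{Steinberg cocycles}
Choose an $\O_\xi[G]$-basis $e_\xi$ of each completed stalk of $\E$, written as a column. Define transition matrices by $e_\xi=\lambda_{\xi\eta}e_\eta$, so that $\lambda_{0x}=\lambda_{0y}\lambda_{yx}$. The bases give an \emph{elementary structure} if $\lambda_{0y}$, $\lambda_{0x}$, $\lambda_{yx}$ are elementary over $K_y[G]$, $K_x[G]$, $\O_{yx}[G]$ respectively. Changing each $e_\xi$ by an element of $\rE(\O_\xi[G])$ gives, by definition, the same structure.

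\begin{definition}
Lift the transition matrices of an elementary structure to the Steinberg groups of these rings, with $\tilde\lambda_{0y}$ integral for almost all $y$. The associated \emph{Steinberg cocycle} is the family
\[
z_{yx}=\tilde\lambda_{0x}\,\tilde\lambda_{yx}^{-1}\,\tilde\lambda_{0y}^{-1}\in\rK_2(K_{yx}[G]).
\]
\end{definition}

Such lifts exist, because $e_0$ is a basis at almost all $y$ and
\begin{equation}\label{good}
\ker\bigl(\Det|\GL(\O_\xi[G])\bigr)=\rE(\O_\xi[G])\quad\text{if }|G|\in\O_\xi^\times .
\end{equation}
Indeed, $\O_\xi[G]$ is then a product of matrix rings over commutative semilocal rings.

In \cite{CPT} one also asks that all $\tilde\lambda_{0x}$ come from $\St(\O_x[D^{-1}][G])$ for a single divisor $D$. Then $c_2(\E)$ is the class of $z$ modulo $\Delta$.

\subsection{The class group}
Let $U_p$ be the image of $\rK_1(\Z_p[G])$ in $\rK_1(\Q_p[G])=(\Q_p\otimes Z)^\times$. It is open, since $\diag(u,1,\dots,1)$ lies in $1+p\Z_p[G]$ for $u$ near $1$. We write the quotient $I_p=\rK_1(\Q_p[G])/U_p$ additively. Fr\"ohlich's theorem \cite{Frohlich}, normalized as in \cite[\S5]{CPT}, identifies $\Cl(\Z[G])$ with the cokernel of $Z^\times\to\bigoplus_pI_p$ as follows. Let $M$ be a locally free $\Z[G]$-module and $M_0$ a free one of the same rank. Choose isomorphisms $\alpha_0:M_0\otimes\Q\to M\otimes\Q$ and $\alpha_p:M_0\otimes\Z_p\to M\otimes\Z_p$. Then
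\begin{equation}\label{fro}
[M]-[M_0]\quad\text{is the class of}\quad\bigl(\det(\alpha_0\alpha_p^{-1})\bigr)_p ,
\end{equation}
where $\det$ denotes the class of an automorphism in $\rK_1$.

\section{Approximation of elementary matrices}

\begin{lemma}\label{small}
Let $R$ be a torsion-free commutative ring with $p$ in its Jacobson radical, and let $m\geq1$. For $N$ large, every $g\in\GL(R[G])$ with $g\equiv1 \bmod p^N$ and $\Det g=1$ is a product of matrices $\varepsilon_{ij}(a)$ with $a\in p^mR[G]$.
\end{lemma}

\begin{proof}
The orders $\Z[G]$ and $\prod_i\mathrm M_{m_i}(O_{Z_i})$ are commensurable. So it suffices to prove the statement, for all $m$, with $R[G]$ replaced by $\mathrm M_{m_i}(C)$, where $C=R\otimes O_{Z_i}$.

Take $N=4m$ and view $g$ as a matrix over $C$. Row operations with multipliers in $p^NC$ make it diagonal, hence a product of matrices $\diag(u,u^{-1})$ with $u=1+ab$ and $a,b\in p^{2m}C$. Since
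\[
\diag(u,u^{-1})=\varepsilon_{21}(-b/u)\,\varepsilon_{12}(a)\,\varepsilon_{21}(b)\,\varepsilon_{12}(-a/u),
\]
$g$ is a product of matrices $\varepsilon_{jk}(p^mc)$ with $c\in p^mC$. Such a factor has the required form if $j$ and $k$ lie in different blocks. Otherwise write it as $[\varepsilon_{jl}(p^m),\varepsilon_{lk}(c)]$ with $l$ in another block.
\end{proof}

Let $B$ be a finite product of rings $\O_x$ with $x$ above $p$. Call $t\in B$ \emph{horizontal} if it lies in no vertical prime. Put $\hat R=\prod_\q\O_\q$, the product over the vertical primes of $B$.

\begin{corollary}\label{descend}
Let $h\in B$ be horizontal and $m\geq1$. Suppose that $b\in\St(\hat R[G])$ lifts a matrix $g\in\GL(B_h[G])$. Then, for some horizontal multiple $t$ of $h$, the matrix $g$ has a lift $w\in\St(B_t[G])$ with the same image as $b$ in $\St((\hat R/p^m)[G])$.
\end{corollary}

\begin{proof}
The union $R$ of the rings $B_t$ is the semilocalization of $B$ at its vertical primes, and $\hat R$ is its $p$-adic completion. Take $N\geq m$ as in Lemma \ref{small}. Write $b$ as a word in the Steinberg generators, and replace the entries by elements of $R[G]$ congruent to them modulo $p^N$. This gives $w_1\in\St(R[G])$, with matrix $g_1$ say. The lemma applies to $g_1^{-1}g$ and lifts it to a word $w_2$ that is trivial modulo $p^m$. Take $w=w_1w_2$.
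\end{proof}

\section{Truncations and a central extension}

\subsection{Truncations}
A \emph{triple} $(k,A,t)$ consists of a commutative ring $k$, a commutative $k$-algebra $A$, and a non-zero-divisor $t\in A$ with $A/tA$ free of finite rank over $k$. Every $A/t^NA$ is then free, so $t^NA$ is a direct summand of the $k$-module $A$. Put $L=A[G]^n$.

\begin{definition}
A \emph{truncation} of $g\in\GL_n(A_t[G])$ is a $k[G]$-linear automorphism $\gamma$ of $L$ such that, for some $N$, we have $v\gamma=vg$ for all $v\in t^NL$.
\end{definition}

Clearly $\gamma$ determines $g$. Since $t^{N'}Lg^{\pm1}\subset t^NL$ for $N'\gg N$, truncations can be multiplied and inverted. Letting $n$ grow, we obtain a group $\Gamma$ of truncations and a homomorphism $\Gamma\to\GL(A_t[G])$. An element $\gamma$ of its kernel $\Gamma^0$ fixes some $t^NL$ pointwise. Its action on $L/t^NL$ defines
\[
\det\gamma\in\rK_1(k[G]).
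\]
Here $t^NL$ can be replaced by any larger $k[G]$-submodule $L'$ that is fixed pointwise and has $L/L'$ projective, because $\gamma$ acts trivially on $L'/t^NL$. In particular $\det$ is independent of $N$ and is a homomorphism.

\begin{lemma}
Every elementary matrix has a truncation, and $\det$ is invariant under conjugation by $\Gamma$.
\end{lemma}

\begin{proof}
Let $a\in A_t[G]$. For $N$ large, right multiplication by $a$ maps $t^NA[G]$ to $A[G]$. Extend it to a $k[G]$-linear endomorphism $a'$ of $A[G]$. Then $\varepsilon_{ij}(a')$ is invertible and truncates $\varepsilon_{ij}(a)$.

If $\gamma$ fixes $t^NL$ pointwise and $\delta\in\Gamma$, then $\delta^{-1}\gamma\delta$ fixes $L'=(t^NL)\delta$ pointwise. This submodule contains some $t^{N'}L$, and $\delta$ identifies the actions on $L/t^NL$ and $L/L'$.
\end{proof}

Thus $\mathcal H=\Gamma/\ker(\det)$ is a central extension of a group containing $\rE(A_t[G])$. By universality there is a unique homomorphism
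\[
\rho:\St(A_t[G])\longrightarrow\mathcal H
\]
over $\GL(A_t[G])$. For $c\in\rK_2(A_t[G])$ we obtain $\det\rho(c)\in\rK_1(k[G])$. These constructions depend on $t$ only through the $t$-adic topology.

\subsection{Functoriality}
In each of the following statements, the assertion about $\rho$ follows from its uniqueness.

\smallskip
(F1) If $w$ comes from $\St(A[G])$, then $\rho(w)$ is represented by the matrix of $w$ itself.

\smallskip
(F2) If $A=A_1\times A_2$, then $\rho$ can be computed factor by factor, and $\det(\gamma_1,\gamma_2)=\det\gamma_1\det\gamma_2$.

\smallskip
(F3) Call a map of triples $(k,A,t)\to(k',A',t)$ a \emph{base change} if $k'\otimes_kA/tA\cong A'/tA'$. The same then holds modulo $t^N$, so a splitting $A=C\oplus t^NA$ gives $A'=(k'\otimes_kC)\oplus t^NA'$. A truncation $\gamma$ of $g$ therefore extends uniquely to a $k'[G]$-linear endomorphism of $A'[G]^n$ that agrees with $g$ on $t^NA'[G]^n$ for large $N$. By uniqueness, extension respects products and hence inverses. It commutes with $\det$ and with $\rho$. If $\gamma$ agrees with $g$ on $hL$ for some $h\in A$, its extension does so on $hA'[G]^n$, which is spanned over $k'$ by $hL$ and $ht^NA'[G]^n$.

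\subsection{A commutator}

\begin{lemma}\label{comm}
Let $\pi\in A$ divide $t$, with $A/\pi A$ free over $k$. The block matrix $\diag(\pi,\pi^{-1})\in\GL_{2n}(A_t[G])$ has a truncation $V$ such that
\[
\det\,[\diag(u,1),V]=\det(u\,|\,L/\pi L)^{-1}\qquad\text{for all }u\in\GL_n(A[G]).
\]
\end{lemma}

\begin{proof}
Write $L=C\oplus\pi L$ over $k[G]$, and define $V$ on $L\oplus L$ by
\[
(a,\ c+\pi d)\longmapsto(c+\pi a,\ d)\qquad(a,d\in L,\ c\in C).
\]
Put $U=\diag(u,1)$ and write $cu^{-1}=c'+\pi a'$ with $c'\in C$. Then $UVU^{-1}V^{-1}$ sends $(a,c+\pi d)$ to $(a+a',c'+\pi d)$. It fixes $L\oplus\pi L$ pointwise and acts as $u^{-1}$ on the quotient.
\end{proof}

\section{Symbols and the pushdown}

\subsection{Local symbols}
Let $k$ be a finite extension of $\Q_p$. Let $C\supset O_k$ be a complete normal Noetherian local domain of dimension two with finite residue field. Each completion $F$ of $\mathrm{Frac}(C)$ at a height one prime carries a symbol $s_F:\rK_2(F)\to k^\times$. In residue characteristic $0$, it is the norm of the tame symbol, normalized by
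\[
s_F\{\pi,u\}=\mathrm{Norm}(\bar u)\qquad(\pi\text{ a uniformizer},\ u\text{ a unit}).
\]
In residue characteristic $p$, it is the norm of Kato's residue, normalized so that $s_F\{a,T\}=a$ for $F=k\{\!\{T\}\!\}$ and $a\in k^\times$. These are the inverses of the symbols in \cite{Liu}.

\begin{theorem}[{Kato \cite{Kato}; see \cite[\S3.4 and Theorem 4.1]{Liu}}]\label{kato}
\hfill
\begin{enumerate}
\item[(a)] If $F$ has residue characteristic $p$ and $u\equiv1\bmod p^m$ with $m\geq1$, then $s_F\{u,b\}\equiv1\bmod p^m$ for all $b\in F^\times$.
\item[(b)] For $c\in\rK_2(\mathrm{Frac}(C))$, almost all $s_F(c)$ are $1$, and $\prod_Fs_F(c)=1$.
\end{enumerate}
\end{theorem}

Let $x$ lie above $p$. Let $k$ run over the factors of $\Q_p\otimes Z$, and $C$ over the factors of the normalization of $\O_x\otimes_{\Z_p}O_k$. The fields $F$ are then the factors of the algebras $K_\q\otimes Z$. Multiplying their symbols gives
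\[
s_\q:\rK_2(K_\q[G])\longrightarrow\rK_1(\Q_p[G]).
\]
Let $\bar s_\q$ be the induced map to $I_p$, and put $\bar s_{yx}=\sum_{\q|y}\bar s_\q$. By (b),
\begin{equation}\label{rec}
\sum\nolimits_{\q}\bar s_\q(c)=0\qquad\text{for }c\in\rK_2(\mathrm{Frac}(\O_x)[G]).
\end{equation}

\begin{remark}\label{sign}
Applying (b) to $\{p,T\}$ on $\Z_p[\![T]\!]$ shows that the vertical normalization determines the horizontal one. Our vertical symbol is that of \cite[\S4.1]{CPT}, and it is the one that fixes the sign of the formula in \cite[\S9]{CPT}. Our horizontal symbol is the one used in \cite[\S10.4]{CPT}. The horizontal symbol printed in \cite[\S4.1]{CPT} is its inverse. That would contradict the reciprocity law of \cite[\S4.3]{CPT}, so we read it as a misprint.
\end{remark}

\subsection{Symbols as determinants}\label{symdet}
Let $B$ be as in \S2 and let $t\in B$ be horizontal. In each factor of $B$, either $t$ is a unit or $t,p$ is a regular sequence. So $B/tB$ is finite and free over $\Z_p$, and $(\Z_p,B,t)$ is a triple. As $(B/tB)[1/p]$ is Artinian, we have a base change
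\[
(\Z_p,B,t)\longrightarrow(\Q_p,A,t),\qquad A=\prod\nolimits_{\q\ni t}\O_\q .
\]

\begin{proposition}\label{tame}
For $c\in\rK_2(A_t[G])$ we have $\det\rho(c)=\prod_{\q\ni t}s_\q(c)$. If $c$ comes from $\rK_2(B_t[G])$, this element lies in $U_p$.
\end{proposition}

\begin{proof}
The second statement follows from (F3). For the first, consider a factor $\mathrm M_d(k)$ of $\Q_p[G]$. Passing to first rows turns $\Q_p[G]$-linear maps of $A[G]^n$ into $k$-linear maps of $(A\otimes_{\Q_p}k)^{dn}$. This respects truncations and determinants, hence also $\rho$. Using (F2), we may therefore assume that $G=1$ and that $A$ is a discrete valuation ring over $k$.

Now $\rK_2(A_t)$ is generated by symbols \cite[\S9]{Milnor}. Since $\{\pi,\pi\}=\{-1,\pi\}$ and every unit is a quotient of two uniformizers, it is generated by the $\{u,\pi\}$ with $u$ a unit and $\pi$ a uniformizer. By definition, $\{u,\pi\}$ is the commutator of lifts of $\diag(u,u^{-1},1)$ and $\diag(\pi,1,\pi^{-1})$. In $\mathcal H$ we may use any lifts, so the middle coordinate drops out. Lemma \ref{comm} gives $\det\rho\{u,\pi\}=\mathrm{Norm}(\bar u)^{-1}$, as required.
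\end{proof}

\begin{proposition}\label{integral}
If $\kappa\in\rK_2(K_\q[G])$ is integral, then $\bar s_\q(\kappa)=0$.
\end{proposition}

\begin{proof}
For horizontal $\q$, take $B=\O_x$ and a generator $t$ of $\q$, and apply Proposition \ref{tame} and (F1).

For vertical $\q$, choose $m\geq1$ so that $U_p$ contains all $u\equiv1\bmod p^m$. Suppose first that $\kappa\in\rK_2(\O_\q[G])$ dies in $\rK_2((\O_\q/p^m)[G])$. Every representation of $G$ over a $p$-adic field has a stable lattice. So, for each factor $F$ of $K_\q\otimes Z$, the image of $\kappa$ in $\rK_2(F)$ comes from the relative group $\rK_2(O_F,p^mO_F)$. For an ideal $I$ in the radical of a commutative ring, the relative $\rK_2$ is generated by the Dennis-Stein symbols $\langle a,b\rangle$ with $a$ or $b$ in $I$ \cite[III.5.11.1]{Weibel}. In a field, $\langle a,b\rangle$ is trivial or equal to $\{a,1-ab\}$. Hence $\bar s_\q(\kappa)=0$ by Theorem \ref{kato}(a).

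In general, take $B=\O_x$ and regard $\kappa$ as an element of $\rK_2(\hat R[G])$, trivial at the other vertical primes. Corollary \ref{descend}, with $g=1$, gives $c\in\rK_2(B_t[G])$ with the same image modulo $p^m$. Then
\[
\bar s_\q(\kappa)=\sum_{\q'\text{ vertical}}\bar s_{\q'}(c)=-\sum_{\q'\ni t}\bar s_{\q'}(c)=0 .
\]
The first equality is the case just treated, the second is \eqref{rec} with the horizontal case, and the third is Proposition \ref{tame}.
\end{proof}

\subsection{The pushdown}
Call a family $z$ \emph{summable} if the iterated sum
\begin{equation}\label{sum}
\sum_p\ \sum_{x|p}\ \sum_{y>x}\bar s_{yx}(z_{yx})\ \in\ \bigoplus\nolimits_pI_p
\end{equation}
has only finitely many non-zero terms at each stage. Its class in $\Cl(\Z[G])$ is then denoted $f_*(z)$. This is a homomorphism on the group of summable families.

\begin{proposition}\label{push}
The families in $\Pi_{012}\Delta$ are summable, and $f_*(\Delta)=0$. Hence $f_*$ is defined on $\CH(Y[G])$.
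\end{proposition}

\begin{proof}
We use Proposition \ref{integral} throughout. On $\Pi_{12}$ all terms vanish. On $\Pi_{02}$ each inner sum vanishes by \eqref{rec}, since $a_x$ is integral at the primes over $0$. An element of $\rK_2(\O_x[\bar y^{-1}][G])$ is integral at all primes not over $y$, so \eqref{rec} shows that $\bar s_{yx}$ kills it. Thus a family in $\Pi_{012}$ has only finitely many non-zero terms.

For $\Pi_{01}$, it suffices to treat one point $y$ and one symbol $a=\{a_1,a_2\}$ in $\rK_2(K_y\otimes Z)$. If $y$ is horizontal, let $N_y(a)\in Z^\times$ be the norm of the tame symbol of $a$. The residue fields of the primes $\q|y$ at the points above $p$ are the factors of $k(y)\otimes\Q_p$, and a uniformizer at $y$ is a uniformizer at each $\q$. So \eqref{sum} is the image of $N_y(a)$, whose class is zero.

If $y$ is vertical above $p$, we need a weak form of \cite[Theorem 5.1]{Liu}, which can be seen as follows. By weak approximation, choose $b_i\in(K\otimes Z)^\times$ close to $a_i$ at $y$ and close to $1$ at the other components of the fiber. Put $b=\{b_1,b_2\}$. Theorem \ref{kato} gives, for every $x|p$,
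\[
\bar s_{yx}(a)=\sum_{y'\text{ vertical}}\bar s_{y'x}(b)=-\sum_{y'\text{ horizontal}}\bar s_{y'x}(b),
\]
where terms that do not correspond to flags are zero. Only finitely many flags above $p$ contribute on the right. The sum over $x$ is the image of $\prod_{y'}N_{y'}(b)^{-1}$. This product is $1$ by Weil reciprocity on the curves $Y\otimes Z_i$ \cite[V.6.12.1]{Weibel}.
\end{proof}

In \cite{CPT} the pushdown of $z\in\Pi_{012}$ is the class of the $p$-adically convergent products of its symbols. Since $U_p$ is closed, this agrees with our $f_*(z)$.

\section{Proof of the theorem; reduction to a horizontal divisor}

By Proposition \ref{push} and the definition of $c_2(\E)$, Theorem \ref{main} is a special case of the following statement, in which (H) is not assumed.

\begin{theorem}\label{strong}
Let $\E$ be an $\O_Y[G]$-bundle of rank $n$ with an elementary structure. Every Steinberg cocycle $z$ of $\E$ is summable, and
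\[
\chi^P(Y,\E)-\chi^P(Y,\O_Y[G]^n)=-f_*(z).
\]
\end{theorem}

Adding a free summand to $\E$ changes neither side. So we may assume that any given finite set of matrices or truncations has size $n$.

\subsection{Removing the vertical poles}

\begin{lemma}\label{horiz}
In proving Theorem \ref{strong}, we may assume that $\tilde\lambda_{0y}$ is integral for every vertical $y$.
\end{lemma}

\begin{proof}
Let $P$ be the finite set of primes below the vertical points where this fails, and $\Sigma$ the set of all vertical points above $P$. Let $R\subset K$ be the ring of functions with no vertical pole outside $\Sigma$. Then $R$ is dense in $\prod_{y\in\Sigma}K_y$. Indeed, $K$ is dense, and unwanted vertical poles can be removed by multiplying by an integer that is close to $1$ at $P$ and highly divisible by finitely many other primes.

Write $(\lambda_{0y}^{-1})_{y\in\Sigma}$ as a product of matrices $\varepsilon_{ij}(a)$ and approximate the entries. We get $\mu\in\rE(R[G])$ with $\mu\lambda_{0y}$ close to $1$ for all $y\in\Sigma$. By Lemma \ref{small}, $\mu\lambda_{0y}\in\rE(\O_y[G])$ for these $y$.

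Lift $\mu$ to $\tilde\mu\in\St(R[G])$. Replace $e_0$ by $\mu e_0$ and each $\tilde\lambda_{0\xi}$ by $\tilde\mu\tilde\lambda_{0\xi}$. This does not change $z$, since $\rK_2$ is central. The new lifts are integral at almost all $y$ and at all vertical $y\notin\Sigma$. Finally, replace the lifts at $y\in\Sigma$ by integral ones. This changes $z$ by an element of $\Pi_{01}$, which is harmless by Proposition \ref{push}.
\end{proof}

\subsection{The Euler characteristic}\label{euler}
Choose a horizontal effective divisor $H$ containing every $y$ at which $\tilde\lambda_{0y}$ is not integral. It is finite and flat over $\Z$. Now $e_0$ is a basis of $\E$ at all codimension one points of $Y-H$, hence on all of $Y-H$, as $Y$ is normal. So $\E$ agrees outside $H$ with the free sheaf $\E_0=\O_Y[G]^ne_0$.

Put $A_0=\prod_{y\in H}\O_y$ and let $h_0\in A_0$ be an equation of $H$. For the triple $(\Q,A_0,h_0)$, choose a truncation
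\[
\gamma_0\quad\text{representing}\quad\rho\bigl((\tilde\lambda_{0y})_{y\in H}\bigr).
\]
Replace $H$ by a multiple, so that $\E_0(-H)\subset\E\subset\E_0(H)$ and $\gamma_0$ agrees with $(\lambda_{0y})$ on $h_0A_0[G]^n$. Define
\[
M=\mathrm H^0(Y,\E/\E_0(-H)),\qquad M_0=\mathrm H^0(Y,\E_0/\E_0(-H)).
\]

The module $M_0$ is free over $\Z[G]$. The module $M$ is finite and free over $\Z$, since it embeds in $\mathrm H^0(Y,\E_0(H)/\E_0(-H))$. Each $M\otimes\Z_p$ is a finite product of completed stalks, and each stalk is the quotient of an induced $G$-module by an induced submodule. So $M$ is cohomologically trivial. A cohomologically trivial $\Z[G]$-lattice is projective \cite[IX, \S5]{Serre}, hence locally free \cite{Swan}. The two quotient sheaves have affine support, so
\begin{equation}\label{chi}
\chi^P(Y,\E)-\chi^P(Y,\E_0)=[M]-[M_0].
\end{equation}

The map $ve_0\mapsto(v\gamma_0)\cdot(e_y)_{y\in H}$ is a $\Q[G]$-isomorphism $\E_0\otimes A_0\to\E\otimes A_0$. It is the identity on $\E_0(-H)\otimes A_0$, because $e_0=\lambda_{0y}e_y$. It therefore induces an isomorphism
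\[
\alpha_0:M_0\otimes\Q\longrightarrow M\otimes\Q .
\]
Choose any isomorphisms $\alpha_p:M_0\otimes\Z_p\to M\otimes\Z_p$.

\section{Proof of the theorem; the calculation at a prime}

\begin{proposition}\label{local}
Let $X$ be a finite set of closed points above $p$ containing all those on $H$. The following sum has finitely many non-zero terms, and
\[
\sum_{x\in X}\sum_{y>x}\bar s_{yx}(z_{yx})=\det(\alpha_p\alpha_0^{-1})\qquad\text{in }I_p .
\]
\end{proposition}

\begin{proof}
Put $B=\prod_{x\in X}\O_x$, and let $h\in B$ be an equation of $H$. Write $e_X=(e_x)$, $\lambda=(\lambda_{0x})$ and $\tilde\lambda=(\tilde\lambda_{0x})$. Then $e_0=\lambda e_X$ and $\lambda\in\GL_n(B_h[G])$. For each height one prime $\q$ of $B$, define a lift $b_\q\in\St(K_\q[G])$ of $\lambda$ by
\[
b_\q=\begin{cases}\tilde\lambda_{0y}\tilde\lambda_{yx}&\text{if $\q\subset\O_x$ lies over $y$},\\ \tilde\lambda&\text{if $\q$ lies over $0$}.\end{cases}
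\]
The sum in question is $\sum_\q\bar s_\q(\tilde\lambda b_\q^{-1})$, and $b_\q$ is integral whenever $h\notin\q$.

\smallskip
{\sl Step 1: the sum is a determinant.} The $b_\q$ at the vertical primes come from a lift of $\lambda$ to $\St(\hat R[G])$. By Corollary \ref{descend}, $\lambda$ has a lift $w\in\St(B_t[G])$ for some horizontal multiple $t$ of $h$. By \eqref{rec}, applied to $\tilde\lambda w^{-1}$, we may replace $\tilde\lambda b_\q^{-1}$ by $wb_\q^{-1}$ in the sum. If $t\notin\q$, both $w$ and $b_\q$ are integral, and the term vanishes by Proposition \ref{integral}. This includes every vertical $\q$. Put $A=\prod_{\q\ni t}\O_\q$ and $b=(b_\q)_{\q\ni t}\in\St(A_t[G])$. By Proposition \ref{tame}, our sum is the class in $I_p$ of
\begin{equation}\label{key}
\det\bigl(\rho(w)\rho(b)^{-1}\bigr).
\end{equation}

\smallskip
{\sl Step 2: $\rho(w)$ and $\alpha_p$.} With $L=B[G]^n$, we have
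\[
M_0\otimes\Z_p=Le_0/hLe_0,\qquad M\otimes\Z_p=Le_X/hLe_0 .
\]
Both quotients are projective over $\Z_p[G]$. So $\alpha_p$ lifts to a $\Z_p[G]$-isomorphism $Le_0\to Le_X$ that is the identity on $hLe_0$. Write it as $ve_0\mapsto(v\gamma_p)e_X$. Then $\gamma_p$ agrees with $\lambda$ on $hL$, so it is a truncation of $\lambda$ for $(\Z_p,B,t)$. Hence $\det(\rho(w)\gamma_p^{-1})$ lies in $\rK_1(\Z_p[G])$. By (F3), replacing $\rho(w)$ by $\gamma_p$ does not change the class of \eqref{key} in $I_p$.

\smallskip
{\sl Step 3: $\rho(b)$ and $\alpha_0$.} Write $A=A_1\times A_2$, where $A_1$ collects the primes containing $h$. We have $A_0/h_0A_0=\mathrm H^0(\O_H)\otimes\Q$ and $A_1/hA_1=\mathrm H^0(\O_H)\otimes\Q_p$, so $A_0\to A_1$ is a base change. The lifts $\tilde\lambda_{yx}$ are integral, and so is $b$ over $A_2$. By (F1)--(F3), $\rho(b)$ is represented by
\[
\beta=\bigl(\gamma_0\cdot(\lambda_{yx}),\ \lambda\bigr)\qquad\text{on }A_1[G]^n\times A_2[G]^n .
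\]
This agrees with $\lambda$ on $hA[G]^n$. Since $\lambda_{yx}e_x=e_y$, the map $ve_0\mapsto(v\beta)e_X$ is, over $A_1$, the extension of the map that defined $\alpha_0$. It therefore induces $\alpha_0\otimes\Q_p$ modulo $hA[G]^ne_0$.

It follows that $\gamma_p\beta^{-1}$ fixes $hA[G]^n$ pointwise and acts on the quotient $(A/hA)[G]^n=M_0\otimes\Q_p$ as $\alpha_p\alpha_0^{-1}$. Its determinant is $\det(\alpha_p\alpha_0^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
The right side in Proposition \ref{local} does not depend on $X$. So the inner sum in \eqref{sum} vanishes for $x\notin H$, and the sum over all $x|p$ is $\det(\alpha_p\alpha_0^{-1})$. This is zero in $I_p$ for almost all $p$, since $\alpha_0$ is then an isomorphism over $\Z_p$. Thus $z$ is summable, and \eqref{fro} gives $f_*(z)=[M_0]-[M]$. Now apply \eqref{chi}.
\end{proof}

\section{Appendix: The second Chern class is well defined}

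Theorem \ref{strong} applies to every Steinberg cocycle. The notation of Theorem \ref{main} presupposes, in addition, that the cocycles allowed in \cite{CPT} define one element of $\CH(Y[G])$. We check this here. In \cite{CPT} the next lemma comes from the theory of $\mathrm{SK}_1$. Our proof adapts Quillen's device of doubling a variable \cite[\S7.5]{Quillen}.

\begin{lemma}\label{inj}
Let $W$ be the ring of Witt vectors of a finite field. If $\theta\in\GL(W[\![T]\!][G])$ is elementary over $W\{\!\{T\}\!\}[G]$, then it is elementary over $W[\![T]\!][G]$. Here $W\{\!\{T\}\!\}$ is the completed localization of $W[\![T]\!]$ at $(p)$.
\end{lemma}

\begin{proof}
By Corollary \ref{descend} and Weierstrass preparation, $\theta\in\rE_n(W[\![T]\!]_g[G])$ for some $n\geq3$ and some distinguished polynomial $g$. Take
\[
k=W[\![S]\!],\qquad A=k[\![T]\!],\qquad \pi=T-S,\qquad t=\pi g(T).
\]
For $u\in\rE_n(A_t[G])$, take the determinant of the commutator of lifts to $\mathcal H$ of $\diag(u,1)$ and $\diag(\pi,\pi^{-1})$. This defines a homomorphism $\rE_n(A_t[G])\to\rK_1(k[G])$, which is trivial because $\rE_n$ is perfect. By Lemma \ref{comm}, its value at $\theta(T)$ is the class of $\theta(S)^{-1}$.
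\end{proof}

\begin{proposition}
Assume {\rm (H)}. The lifts can be chosen so that all $\tilde\lambda_{0x}$ come from $\St(\O_x[D^{-1}][G])$ for one divisor $D$. For all such lifts, $z$ lies in $\Pi_{012}\Delta$, and its class modulo $\Delta$ depends only on the elementary structure.
\end{proposition}

\begin{proof}
Two such choices of lifts give cocycles that differ by an element of $\Delta$. After an elementary change of bases $(\mu_\xi)$, the lifts $\tilde\mu_\xi\tilde\lambda_{\xi\eta}\tilde\mu_\eta^{-1}$ give the same cocycle. So it suffices to find one choice with $z\in\Pi_{012}\Delta$.

Let $D_0$ be a divisor that contains the fibers above the prime divisors of $|G|$, and outside which $e_0$ is a basis. For $\xi\notin D_0$, use \eqref{good} to lift $\lambda_{0\xi}$ to $\St(\O_\xi[G])$. Then $z_{yx}$ is integral for $y\notin D_0$.

For $y\in D_0$, approximate $\lambda_{0y}$ by $\mu\in\rE(K[G])$. By \eqref{good} or Lemma \ref{small}, $\lambda_{0y}=\mu\nu$ with $\nu\in\rE(\O_y[G])$. Then $\mu^{-1}e_0$ is a basis near $y$. Hence almost every $x<y$ lies on no other component of $D_0$ and satisfies
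\[
\theta:=\mu^{-1}\lambda_{0x}=\nu\lambda_{yx}\in\GL(\O_x[G])\cap\rE(\O_{yx}[G]).
\]
Either $|G|$ is invertible at $x$, or $\bar y$ is a smooth fiber and $\O_x\cong W[\![T]\!]$. By \eqref{good} or Lemma \ref{inj}, $\theta\in\rE(\O_x[G])$. Lift $\mu$, $\nu$, $\theta$ over their respective rings and put
\[
\tilde\lambda_{0y}=\tilde\mu\tilde\nu,\qquad\tilde\lambda_{0x}=\tilde\mu\tilde\theta,\qquad\tilde\lambda_{yx}=\tilde\nu^{-1}\tilde\theta .
\]
Then $z_{yx}=1$. Choose the remaining lifts arbitrarily. Only finitely many $\tilde\mu$ and finitely many arbitrary $\tilde\lambda_{0x}$ occur, so one divisor $D$ contains all their poles. Finally, $z$ is integral at all but finitely many flags, so $z\in\Pi_{012}\Pi_{12}$.
\end{proof}

\end{document}
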